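# Every contact structure is isotopic to one with zero Riemannian curl

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouarroudj and Ovsienko attached a contact vector field, the contact Riemannian curl, to a metric on a contact manifold. They proved that it vanishes on unit tangent bundles and for Killing contact forms in constant curvature. We prove that for an arbitrary Riemannian metric on a closed manifold, every co-oriented contact structure is isotopic to one with zero curl. We determine all curls that occur in an isotopy class, and the $C^0$-closure of the set of curl-free contact structures. The existence theorem extends to the subsymbols of all powers of the Laplacian.

## 1. Introduction

Let $M$ be a closed connected manifold of dimension $n=2\ell+1\ge3$, with a Riemannian metric $g$ and a co-oriented contact structure $\xi$. All data are smooth unless stated otherwise, and contact forms respect co-orientations. Put
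$$w=\frac1{\ell+1},\qquad \mathrm{vol}_\theta=\theta\wedge(d\theta)^\ell ,$$
and orient $M$ by $\mathrm{vol}_\theta$, where $\ker\theta=\xi$. The symbols $\operatorname{div}$, $\sharp$ and $|\cdot|$ refer to $g$. We write $\mathrm{Diff}_0$ for the group of diffeomorphisms isotopic to the identity.

For every function $c>0$ we have $\mathrm{vol}_{c\theta}=c^{\ell+1}\mathrm{vol}_\theta$. Hence the tensor $\Theta=\theta\otimes\mathrm{vol}_\theta^{-w}$ depends only on $\xi$. The *contact Riemannian curl* [BO] is the contact vector field whose Hamiltonian is the $(-w)$-density
$$A_{g,\xi}=g^{ij}\nabla_i\Theta_j .$$
We call $\xi$ *curl-free* if $A_{g,\xi}=0$.

Let $\theta_g$ be the unique contact form for $\xi$ with $\mathrm{vol}_{\theta_g}=\mathrm{vol}_g$. Since $\mathrm{vol}_g$ is parallel,
$$A_{g,\xi}=\operatorname{div}(\theta_g^\sharp)\,\mathrm{vol}_g^{-w}.\tag{1}$$

### Previous results

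Bouarroudj and Ovsienko [BO] proved that the curl vanishes in two cases:

- the metric has constant curvature, and $\xi$ is defined by a Killing form of a projectively equivalent metric;
- $M$ is a unit tangent bundle, with the Sasaki metric and the standard contact structure.

They also showed that the curl is proportional to the Conley–Ovsienko subsymbol [CO] of the Laplace–Beltrami operator.

By (1), the curl also vanishes for every metric associated to a contact form in the sense of [Bl]. For such a metric, $\theta_g^\sharp$ is a constant multiple of the Reeb field, which is divergence-free.

In all these cases the metric is adapted to the contact structure. For a given metric in dimension three, eigenforms of $*d$ with nonzero eigenvalue are coclosed, and they are contact away from their zeros. In general they do have zeros; see [CK]. I know of no earlier result that produces even one coclosed contact form for an arbitrary metric.

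### New results

**Theorem A.** *Let $(M,g,\xi)$ be as above. Let $\Omega$ be a positive volume form, $m\ge1$ an integer, and $f\in C^\infty(M)$. There exist $\varphi\in\mathrm{Diff}_0$ and a contact form $\theta$ for $\varphi^*\xi$ such that*
$$\theta\wedge(d\theta)^\ell=\Omega,\qquad \operatorname{div}\big(|\theta|^{2m-2}\theta^\sharp\big)=f\tag{2}$$
*if and only if $\int_Mf\,\mathrm{vol}_g=0$. The map $\varphi$ can be chosen arbitrarily $C^0$-close to the identity.*

Taking $m=1$ and $\Omega=\mathrm{vol}_g$, and using (1), we obtain the following.

**Corollary.** *For every $g$ and $\xi$,*
$$\{A_{g,\xi'}:\ \xi'\text{ isotopic to }\xi\}=\Big\{f\,\mathrm{vol}_g^{-w}:\ \int_M f\,\mathrm{vol}_g=0\Big\}.$$
*In particular, $\xi$ is isotopic to a curl-free contact structure. Hence every Riemannian metric on $(M,\xi)$ is isometric to one for which $\xi$ itself is curl-free.*

Thus, up to isotopy, the vanishing theorems of [BO] hold on closed manifolds with no hypothesis on the metric or the contact structure. They hold, for example, on closed hyperbolic contact 3-manifolds, which have no nonzero Killing fields and are not unit tangent bundles.

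In dimension three, every homotopy class of co-oriented plane fields contains a positive contact structure (Lutz–Martinet; see [Ge]). So on a closed oriented Riemannian 3-manifold, every homotopy class of nowhere-zero vector fields contains a divergence-free field $V$ with any prescribed positive helicity density $g(V,\operatorname{curl}V)$.

The next theorem says exactly when a small change of the hyperplanes is enough.

**Theorem B.** *Let $N$ be the positive unit normal field of $\xi$. The following are equivalent.*

1. *The flow of $N$ is chain recurrent.*
2. *$\xi$ is a $C^0$-limit of curl-free contact structures isotopic to $\xi$.*
3. *$\xi$ is a $C^0$-limit of curl-free contact structures.*

Every $(M,\xi)$ has metrics for which condition 1 fails. Take a positively transverse vector field with an attracting closed orbit, and declare it to be the unit normal. So the isotopy in Theorem A is needed, and "$C^0$-close" cannot be replaced by "$C^1$-close".

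Finally, we extend the subsymbol formula of [BO] to all orders. Let $\mathcal F_\lambda$ be the space of $\lambda$-densities, $\lambda\in\mathbb R$, and assume $\mu-\lambda\notin\{w+jw/2:\ j=0,1,2,\dots\}$. Fix $k\ge 2$ and put $\omega=\mu-\lambda-(k-1)w$. The assumption implies $\omega\neq1$.

The first main theorem of [CO] says that there is a unique linear map $\mathrm{s}\sigma$, from operators $\mathcal F_\lambda\to\mathcal F_\mu$ of order at most $k$ to $\mathcal F_\omega$, with two properties. It is equivariant under contact vector fields. On operators of order at most $k-1$, it is the symbol of order $k-1$ evaluated on $\Theta$. This map is the *subsymbol*. A formula in Darboux coordinates is given in [CO].

**Theorem C.** *Trivialize densities by $\mathrm{vol}_g$. Let $T:\mathcal F_\lambda\to\mathcal F_\mu$ have order $k$, principal symbol $P$ and formal transpose $T^t$. If $T-(-1)^kT^t$ has order at most $k-2$, then*
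$$\mathrm{s}\sigma(T)=\frac{k(1-\lambda-\mu)}{2(1-\omega)}\ \operatorname{div}\big(P(\theta_g,\dots,\theta_g,\cdot\,)\big)\,\mathrm{vol}_g^{\omega}.$$

For $T=d^*d$ and $\lambda=\mu$, this is the formula $\frac{\ell+1}{\ell+2}(2\lambda-1)A_{g,\xi}$ of [BO]. For a formally symmetric $T$ with the principal symbol of $\Delta^m$, the divergence is, up to sign, the one in (2). Thus, for each $m$, one isotopy of $\xi$ makes the subsymbols of all these operators vanish. If $\lambda+\mu\ne1$, the subsymbols of such a $T$ obtained by isotopy are exactly the densities $f\,\mathrm{vol}_g^\omega$ with $f$ of mean zero.

### Method

Pulling back a contact form by a rapidly oscillating diffeomorphism, and rescaling it, imitates a layered conductor. The effective conductivity is an arithmetic mean along the layers and a harmonic mean across them. This lets us change the effective metric and volume without leaving the isotopy class. An elliptic correction then makes the equations exact.

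Producing anisotropic conductivities from layered isotropic ones is an idea of Marino and Spagnolo [MS]. We also use Nash's decomposition of a metric into squares [N]. Section 7 uses the construction of volume-preserving fields from closed transversals, familiar from taut foliations [S].

## 2. Proof of Theorem C

For any torsion-free connection $\nabla$ and any operator $T$ of order at most $k$, write
$$T=P\cdot\nabla^k+P'\cdot\nabla^{k-1}+\text{lower-order terms},$$
where $P,P'$ are symmetric tensors of weight $\mu-\lambda$. Let $\nabla\!\cdot$ denote the covariant divergence. The vector field $G=P(\Theta,\dots,\Theta,\cdot)$ has weight $\omega$. Define
$$\Sigma(T)=\Big(P'-\frac k2\nabla\!\cdot P\Big)(\Theta,\dots,\Theta)+\frac{k(1-\lambda-\mu)}{2(1-\omega)}\,\nabla\!\cdot G .$$

Change the Christoffel symbols by a symmetric tensor $D^r_{ij}$, and put
$$x=P^{iji_3\dots i_k}D^r_{ij}\Theta_r\Theta_{i_3}\cdots\Theta_{i_k},\qquad y=G^iD^j_{ij}.$$
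Recall that $\nabla_i=\partial_i-\lambda\Gamma^j_{ij}$ on $\lambda$-densities. It follows that $P'(\Theta,\dots,\Theta)$, $(\nabla\!\cdot P)(\Theta,\dots,\Theta)$ and $\nabla\!\cdot G$ change respectively by
$$\binom k2x+k\lambda y,\qquad (k-1)x+(1-\mu+\lambda)y,\qquad(1-\omega)y .$$
These changes cancel in $\Sigma(T)$.

So $\Sigma$ is independent of the connection, and is therefore contact-equivariant. When $P=0$ it equals $P'(\Theta,\dots,\Theta)$. By uniqueness, $\Sigma=\mathrm s\sigma$.

For the Levi-Civita connection, integration by parts shows that the symbol of order $k-1$ of $T-(-1)^kT^t$ is $2P'-k\nabla\!\cdot P$. This vanishes by hypothesis, and the theorem follows. ∎

## 3. A uniform linear estimate

**Lemma 1.** *Let $a:T^*M\to TM$ be a continuous linear bundle map, and let $B,F$ be continuous vector fields. Suppose that $|a|,|B|\le\Lambda$ and $\zeta(a\zeta)\ge\Lambda^{-1}|\zeta|^2$ for all covectors $\zeta$. Then*
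$$\operatorname{div}(a\,dh+hB)=\operatorname{div}F$$
*has a unique weak solution $h\in H^1(M)$ of mean zero. It satisfies $\|h\|_{C^{0,\sigma}}\le C\|F\|_\infty$, where $\sigma\in(0,1)$ and $C$ depend only on $(M,g,\Lambda)$.*

*Proof.* We first show that solutions of mean zero satisfy $\|h\|_2\le C\|F\|_\infty$. If not, there are data $a_j,B_j,F_j$ as above and solutions $h_j$ of mean zero with $\|h_j\|_2=1$ and $\|F_j\|_\infty\to0$.

Testing with $h_j$ bounds $h_j$ in $H^1$. So a subsequence converges in $L^2$ to some $h$ of mean zero and norm one. Both $\{h>0\}$ and $\{h\le0\}$ have positive measure.

We now use the standard logarithmic estimate. Fix $\delta>0$ and put $L_j=\log(1+h_j^+/\delta)$. Testing with $h_j^+/(h_j^++\delta)$ gives
$$\int dL_j(a_j\,dL_j)=\int\frac{dL_j(F_j-h_j^+B_j)}{h_j^++\delta}\le\Big(\Lambda+\frac{\|F_j\|_\infty}\delta\Big)\int|dL_j| .$$
Letting $j\to\infty$, we find that $L=\log(1+h^+/\delta)$ satisfies $\|dL\|_2\le C$, with $C$ independent of $\delta$. Since $L$ vanishes on $\{h\le0\}$, the Poincaré inequality bounds $\|L\|_2$ independently of $\delta$. But $L\to\infty$ on $\{h>0\}$ as $\delta\to0$, a contradiction.

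The estimate gives uniqueness. As a map from the mean-zero subspace of $H^1$ to its dual, the operator is an isomorphism (by Lax–Milgram) plus a compact operator. Hence uniqueness implies existence. Finally, the De Giorgi–Nash estimate [GT, Theorem 8.24] gives $\|h\|_{C^{0,\sigma}}\le C(\|h\|_2+\|F\|_\infty)$. ∎

## 4. Realizing an oscillating profile

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $\langle\cdot\rangle$ denote the mean over $\tau\in\mathbb T$. In this section we fix:

- a positive volume form $\Omega$ and a number $\kappa\in\{0,w\}$;
- a smooth fibre-preserving map $\Phi:T^*M\setminus0\to TM$, with fibre derivative $D\Phi$;
- a contact form $\theta$ and a vector field $X$ with $\theta(X)>0$;
- a compact set $K$, an open set $U\supset K$, and $t\in C^\infty(U)$ with $dt$ nowhere zero and $Xt=0$;
- smooth functions $u>0$ and $v$ on $M\times\mathbb T$, with $\langle v\rangle=0$, and with $(u,v)=(1,0)$ for $x\notin K$.

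Define the profile $\beta(x,\tau)=u\,(\theta+v\,dt)$. Note that $\beta(X)>0$.

**Lemma 2.** *Assume the following.*

- **(H1)** *On $U$, the function $dt(\Phi(\beta))$ is independent of $\tau$.*
- **(H2)** *$\zeta\big(D\Phi_\beta[\beta(X)\zeta-\kappa\,\zeta(X)\beta]\big)>0$ for all $(x,\tau)$ and all nonzero $\zeta\in T_x^*M$.*
- **(H3)** *If $\kappa=w$, then $\mathrm{vol}_\theta=\Omega$ and $\langle u^{-1/w}\rangle=1$.*

*Then for small $\varepsilon>0$ there are $\varphi_\varepsilon\in\mathrm{Diff}_0$ and a contact form $\theta_\varepsilon$ for $\varphi_\varepsilon^*\ker\theta$ such that*
$$\operatorname{div}\Phi(\theta_\varepsilon)=\operatorname{div}\langle\Phi(\beta)\rangle .$$
*As $\varepsilon\to0$, we have $\varphi_\varepsilon\to\mathrm{id}$ and $\theta_\varepsilon-\beta(x,t/\varepsilon)\to0$ uniformly. If $\kappa=w$, then $\mathrm{vol}_{\theta_\varepsilon}=\Omega$.*

*Proof.* Define the Jacobian $J_\phi$ by $\phi^*\Omega=J_\phi\Omega$. For $\phi\in\mathrm{Diff}_0$,
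$$\mathrm{vol}_\alpha=\Omega\quad\Longrightarrow\quad \mathrm{vol}_{J_\phi^{-w}\phi^*\alpha}=\Omega.\tag3$$

Call a family of tensor fields *two-scale* if it has the form $F(x,t(x)/\varepsilon,\varepsilon)$, where $F$ is smooth on $M\times\mathbb T\times[0,\varepsilon_0]$ and is independent of $\tau$ outside a compact subset of $U$. Its *leading term* is $F(x,\tau,0)$. Its $x$-derivatives of order $i$ are $O(\varepsilon^{-i})$, and they are $O(\varepsilon^{1-i})$ if the leading term vanishes.

**Step 1: an approximate solution.** The forms $\theta$ and $dt$ are independent on $U$, because $\theta(X)>0=dt(X)$. Choose a vector field $Y$ on $U$ with $dt(Y)=1$ and $\theta(Y)=0$. Put $J=u^{-1/w}$ if $\kappa=w$, and $J=1$ if $\kappa=0$. The field
$$S(x,\tau)=\int_0^\tau\Big((J-1)\,Y+v\,\frac{X}{\theta(X)}\Big)\,d\tau'$$
is periodic in $\tau$ and vanishes outside $K$. Set $\phi_\varepsilon(x)=\exp_x\big(\varepsilon S(x,t/\varepsilon)\big)$.

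In coordinates, $D\phi_\varepsilon$ has leading term $I+\partial_\tau S\otimes dt$. Hence $J_{\phi_\varepsilon}$ and $\phi_\varepsilon^*\theta$ are two-scale, with leading terms $J$ and $\theta+v\,dt$.

If $S$ is replaced by $rS$ with $0\le r\le1$, the Jacobian becomes $1-r+rJ+O(\varepsilon)$, which is positive. The resulting maps are coverings of degree one, and hence diffeomorphisms. So $\phi_\varepsilon\in\mathrm{Diff}_0$.

Put
$$\alpha_\varepsilon=J_{\phi_\varepsilon}^{-w}\,\phi_\varepsilon^*\theta\quad\text{if }\kappa=w,\qquad\alpha_\varepsilon=u(x,t/\varepsilon)\,\phi_\varepsilon^*\theta\quad\text{if }\kappa=0.$$
In both cases $\alpha_\varepsilon$ is two-scale with leading term $\beta$.

**Step 2: the error.** Let
$$W(x,\tau)=\int_0^\tau\big(\Phi(\beta)-\langle\Phi(\beta)\rangle\big)\,d\tau',\qquad W_\varepsilon=\varepsilon W(x,t/\varepsilon).$$
The field $W$ is periodic and vanishes outside $K$. By (H1), $dt(W)=0$, so $\operatorname{div}W_\varepsilon=O(\varepsilon)$. Therefore
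$$R_\varepsilon=[Y,W_\varepsilon]+(\operatorname{div}Y)\,W_\varepsilon-(\operatorname{div}W_\varepsilon)\,Y$$
is two-scale with leading term $\partial_\tau W$. It is divergence-free, because $\operatorname{div}[Y,W_\varepsilon]=Y(\operatorname{div}W_\varepsilon)-W_\varepsilon(\operatorname{div}Y)$.

The field $E_\varepsilon=\Phi(\alpha_\varepsilon)-\langle\Phi(\beta)\rangle-R_\varepsilon$ has leading term zero. Thus
$$\operatorname{div}\Phi(\alpha_\varepsilon)=\operatorname{div}\langle\Phi(\beta)\rangle+\operatorname{div}E_\varepsilon,\qquad|E_\varepsilon|+\varepsilon|\nabla E_\varepsilon|\le C\varepsilon.\tag4$$

**Step 3: the correction equation.** Let $\rho_s$ be the flow of $X$. For a $C^1$-small smooth function $h$, the map $\psi_h(x)=\rho_{h(x)}(x)$ lies in $\mathrm{Diff}_0$. Its differential is $D\rho_s\circ(I+X\otimes dh)$ at $s=h(x)$. Writing $\alpha_\varepsilon^s=J_{\rho_s}^{-\kappa}\rho_s^*\alpha_\varepsilon$, we get
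$$J_{\psi_h}^{-\kappa}\,\psi_h^*\alpha_\varepsilon=(1+Xh)^{-\kappa}\big(\alpha^s_\varepsilon+\alpha_\varepsilon^s(X)\,dh\big)\Big|_{s=h(x)}.\tag5$$
For small $s\in\mathbb R$ and small $\zeta\in T_x^*M$, define
$$\mathcal G_\varepsilon(x,s,\zeta)=\Phi\Big((1+\zeta(X))^{-\kappa}\big(\alpha^s_\varepsilon+\alpha_\varepsilon^s(X)\zeta\big)\Big).$$
We must solve
$$\operatorname{div}\mathcal G_\varepsilon(x,h,dh)=\operatorname{div}\langle\Phi(\beta)\rangle.\tag6$$

Since $Xt=0$, the flow $\rho_s$ preserves $t$ near $K$ for small $s$. So $\alpha^s_\varepsilon$ is two-scale with $s$ as a smooth parameter, and derivatives in $s$ cost no power of $\varepsilon$. Also, $\partial_\zeta\mathcal G_\varepsilon(x,0,0)$ has leading term
$$\zeta\mapsto D\Phi_\beta[\beta(X)\zeta-\kappa\,\zeta(X)\beta].$$
By (H2) and compactness, there is $c>0$ such that, for $|s|,|\zeta|,\varepsilon\le c$, the map $\partial_\zeta\mathcal G_\varepsilon$ is uniformly positive and
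$$|\partial_x^i\,\partial_{s,\zeta}^j\,\mathcal G_\varepsilon|\le C_{ij}\,\varepsilon^{-i}.\tag7$$

**Step 4: solving (6).** Using a fixed finite atlas, put
$$\|p\|_\varepsilon=\|p\|_\infty+\|dp\|_\infty+\varepsilon^{1/2}[dp]_{C^{0,1/2}},\qquad \mathcal B=\{p\in C^{1,1/2}(M):\|p\|_\varepsilon\le c\}.$$
The set $\mathcal B$ is convex, and it is compact in $C^1$. For $p\in\mathcal B$ define
$$a_p=\int_0^1\partial_\zeta\mathcal G_\varepsilon(x,rp,r\,dp)\,dr,\qquad B_p=\int_0^1\partial_s\mathcal G_\varepsilon(x,rp,r\,dp)\,dr .$$
Then $\mathcal G_\varepsilon(x,p,dp)=\Phi(\alpha_\varepsilon)+a_p\,dp+pB_p$.

Let $h=\mathcal T(p)$ be the solution of mean zero of
$$\operatorname{div}(a_p\,dh+hB_p)=-\operatorname{div}E_\varepsilon .$$
By (4), a fixed point of $\mathcal T$ solves (6). Lemma 1 gives $\|h\|_{C^{0,\sigma}}\le C\varepsilon$. Here and below, constants are independent of $\varepsilon$ and $p$.

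To estimate $dh$, work in coordinates near any point $x_0$, and absorb the volume density into $a_p$, $B_p$ and $E_\varepsilon$. For $|y|<2$ put
$$\tilde h(y)=\varepsilon^{-1}\big(h(x_0+\varepsilon y)-h(x_0)\big).$$
Let $\tilde a,\tilde B,\tilde E$ be $a_p,B_p,E_\varepsilon$ evaluated at $x_0+\varepsilon y$. Then $|\tilde h|\le C\varepsilon^\sigma$, and
$$\operatorname{div}_y\big(\tilde a\,d\tilde h+\varepsilon\tilde h\tilde B\big)=-\operatorname{div}_y\big(\tilde E+h(x_0)\tilde B\big).$$
By (7) and the definition of $\mathcal B$, the coefficients $\tilde a,\tilde B$ are bounded in $C^{0,1/2}$. By (4), the field $\tilde E+h(x_0)\tilde B$ is $O(\varepsilon)$ in $C^{0,1/2}$.

The interior Schauder estimate for equations in divergence form [GT, §8.11] now gives $\|\tilde h\|_{C^{1,1/2}(|y|<1)}\le C\varepsilon^\sigma$. Scaling back, we obtain
$$\|\mathcal T(p)\|_\varepsilon\le C\varepsilon^\sigma.\tag8$$
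For points more than $\varepsilon$ apart, the Hölder bound in (8) follows from the bound on $\|dh\|_\infty$.

So $\mathcal T(\mathcal B)\subset\mathcal B$ for small $\varepsilon$. The map $\mathcal T$ is also $C^1$-continuous. Indeed, if $p_j\to p$ in $C^1$, the coefficients converge uniformly, so every limit point of $\mathcal T(p_j)$ equals $\mathcal T(p)$ by uniqueness.

Schauder's fixed point theorem gives a solution $h\in C^{1,1/2}$ of (6). Equation (6) is smooth and is elliptic along $h$. Difference quotients give $h\in C^{2,1/2}$, and the usual bootstrap gives $h\in C^\infty$.

Set $\varphi_\varepsilon=\phi_\varepsilon\circ\psi_h$ and $\theta_\varepsilon=J_{\psi_h}^{-\kappa}\psi_h^*\alpha_\varepsilon$. The convergence statements follow from (5), (8) and the uniform bound on $\partial_s\alpha^s_\varepsilon$. When $\kappa=w$, two applications of (3) give $\mathrm{vol}_{\theta_\varepsilon}=\Omega$. ∎

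We will apply Lemma 2 finitely many times in succession, choosing each $\varepsilon$ after the preceding step is complete. The composite diffeomorphism can then be made arbitrarily $C^0$-close to the identity.

## 5. Coclosed contact forms

Let $N$ be the positive unit normal of $\xi$, and put $\alpha=g(N,\cdot)$.

**Proposition 3.** *Let $V$ be a divergence-free vector field with $\alpha(V)>0$. Write $V/\alpha(V)=N+Z$, with $Z$ tangent to $\xi$.*

*(a) There are $\varphi\in\mathrm{Diff}_0$, arbitrarily $C^0$-close to the identity, and a contact form $\eta$ for $\varphi^*\xi$ with $\operatorname{div}\eta^\sharp=0$.*

*(b) If $|Z|\le\delta$ everywhere, where $0<\delta\le1$, we can also arrange that $\angle(\eta^\sharp,N)\le C_n\delta$, with $C_n$ depending only on $n$.*

*Proof.* **An auxiliary metric.** Put $X=N+2Z$. Let $\Pi$ be the projection onto $\xi$ along $X$, and let $q=g(\Pi\,\cdot,\Pi\,\cdot)$. Since $\Pi(N+Z)=-Z$, every $Y\in\xi$ satisfies
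$$(g+q)(N+Z,Y)=g(Z,Y)-g(Z,Y)=0.$$
So $V$ is orthogonal to $\xi$ for the metric $g+q$.

We claim that
$$q=\sum_{i=1}^La_i^2\,dt_i^2,\tag9$$
where $a_i\in C^\infty(M)$, and $t_i$ is defined near $\operatorname{supp}a_i$ with $dt_i\ne0$ and $Xt_i=0$.

Near a point $x_0$, take coordinates $(y,z)$ with $X=\partial_z$. Then $q$ is a positive definite form in $dy^1,\dots,dy^{n-1}$. The space of quadratic forms in these variables has a basis consisting of $\binom n2$ squares of linear forms, and their sum is positive definite. After a linear change of variables, this sum is $q(x_0)$.

Near $x_0$, the form $q$ therefore has positive smooth coefficients in this basis. Multiplying these local expressions by a partition of unity of the form $\sum\chi_j^2=1$ gives (9). We use a cover of multiplicity at most $n+1$, so that at most $(n+1)\binom n2$ of the $a_i$ are nonzero at any point.

**Removing one square at a time.** Put $\gamma_i=g+\sum_{j\le i}a_j^2\,dt_j^2$. By descending induction we construct contact forms $\eta_L,\dots,\eta_0$, with kernels isotopic to $\xi$, such that
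$$\eta_i(X)>0,\qquad\operatorname{div}(\gamma_i^{-1}\eta_i)=0 .\tag{10}$$
The divergence is always that of $g$. We start with $\eta_L=\gamma_L(V,\cdot)$, which is a contact form for $\xi$.

Suppose that $\eta_i$ is given. Write $\gamma=\gamma_{i-1}$, $t=t_i$ and $\nu=dt/|dt|_\gamma$, and set
$$r=a_i|dt|_\gamma,\qquad Q=1+r^2,\qquad b=\frac{r\sqrt{2+r^2}}{Q},\qquad u=1+b\cos\tau .$$
Then $\gamma_i=\gamma+r^2\nu^2$ and $1-b^2=Q^{-2}$. Hence
$$u>0,\qquad \langle u\rangle=1,\qquad \langle u^{-1}\rangle=(1-b^2)^{-1/2}=Q.$$
Decompose $\eta_i=\eta^\perp+c\,\nu$, with $\eta^\perp$ orthogonal to $\nu$ for $\gamma$. Put
$$v=\frac{c}{|dt|_\gamma}\Big(\frac1{Qu}-1\Big).$$
Then $\langle v\rangle=0$, and $(u,v)=(1,0)$ outside $K=\operatorname{supp}a_i$. The profile is
$$\beta=u(\eta_i+v\,dt)=u\,\eta^\perp+\frac cQ\,\nu .$$

Apply Lemma 2 with $\kappa=0$ and $\Phi=\gamma^{-1}$. Hypothesis (H1) holds because $dt(\Phi(\beta))=c|dt|_\gamma/Q$. The expression in (H2) is $\beta(X)|\zeta|_\gamma^2>0$. Finally,
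$$\langle\Phi(\beta)\rangle=\gamma^{-1}\Big(\eta^\perp+\frac cQ\nu\Big)=\gamma_i^{-1}\eta_i .$$
For small $\varepsilon$, the lemma therefore gives $\eta_{i-1}$ satisfying (10). The form $\eta=\eta_0$ proves (a).

**The angle estimate.** For a covector $\zeta$ with $\zeta(X)>0$, let $T_\gamma(\zeta)$ be the tangent of the $\gamma$-angle between $\gamma^{-1}\zeta$ and $X$.

In the step above, the unit covector $e=\gamma(X,\cdot)/|X|_\gamma$ is orthogonal to $\nu$. Write $\eta_i=c_0e+c\nu+\eta'$, where $\eta'$ is orthogonal to both. Then
$$T_{\gamma_i}(\eta_i)^2=\frac{c^2/Q+|\eta'|_\gamma^2}{c_0^2},\qquad T_\gamma(\beta)^2=\frac{c^2/(Qu)^2+|\eta'|_\gamma^2}{c_0^2}.$$
Since $Q\ge1$ and $u\ge1-|b|$, we have pointwise
$$T_{\gamma_{i-1}}(\eta_{i-1})\le(1-|b|)^{-1}\,T_{\gamma_i}(\eta_i)+o(1)\qquad(\varepsilon\to0),$$
with a uniform error term.

The factor $(1-|b|)^{-1}$ equals $1$ where $a_i=0$. Elsewhere it is at most $2Q^2\le2(n+4)^2$, because
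$$r^2\le a_i^2|dt_i|_g^2\le\operatorname{tr}_gq=n-1+4|Z|^2\le n+3 .$$
So at each point, the product of all the factors is bounded in terms of $n$.

The decomposition $X=(N+Z)+Z$ is $\gamma_L$-orthogonal, which gives $T_{\gamma_L}(\eta_L)\le\sqrt2\,\delta$. Choosing each $\varepsilon$ small enough, we obtain $T_g(\eta)\le C_n'\delta$. Since $\angle(X,N)\le2\delta$, part (b) follows. ∎

## 6. Prescribing the volume

**Proposition 4.** *Let $\eta$ be a contact form with $\operatorname{div}\eta^\sharp=0$ and $\mathrm{vol}_\eta>0$. Let $\Omega,m,f$ be as in Theorem A, with $\int f\,\mathrm{vol}_g=0$. Then (2) has a solution $\theta$ with $\ker\theta=\varphi^*\ker\eta$ for some $\varphi\in\mathrm{Diff}_0$. We can take $\varphi$ arbitrarily $C^0$-close to the identity, and $\ker\theta$ arbitrarily $C^0$-close to $\ker\eta$.*

*Proof.* Put $\Phi_0(\zeta)=|\zeta|^{2m-2}\zeta^\sharp$. Solve $\operatorname{div}(dF^\sharp)=f$, and let $\tilde\eta=\eta+R^{-1}dF$ for a large constant $R$.

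The segment from $\eta$ to $\tilde\eta$ consists of contact forms. By Gray's stability theorem [Ge], their kernels are related by an isotopy, which tends to the identity as $R\to\infty$.

The form $\theta_*=(\Omega/\mathrm{vol}_{\tilde\eta})^w\,\tilde\eta$ has contact volume $\Omega$. Define a function $H$ by $R\,\tilde\eta^\sharp=e^H\Phi_0(\theta_*)$. Then
$$\operatorname{div}\big(e^H\Phi_0(\theta_*)\big)=f .$$
Since $H-\log R$ stays bounded as $R\to\infty$, we can fix $R$ so large that $H>0$. It remains to remove the factor $e^H$.

**Factoring $e^H$.** Put $p=(2m-1)w>0$, and let $I(b)=\langle(1+b\cos\tau)^{-p}\rangle$ for $|b|<1$. Then
$$\log I(b)=\tfrac14p(p+1)\,b^2+O(b^4).$$
So near $0$ we have $\log I(b)=s(b)^2$, where $s$ is a local diffeomorphism with $s(0)=0$.

Choose finitely many closed coordinate boxes $\{|y|\le3,\ |z|\le3\}$, with $y\in\mathbb R^{n-1}$, in which $\theta_*^\sharp$ is a positive multiple of $\partial_z$. Choose them so that the inner boxes $\{|y|<1,\ |z|<1\}$ cover $M$. Take functions $\chi_1,\dots,\chi_L$, each supported in an inner box, with $\sum\chi_i^2=1$.

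Replacing each $\chi_i$ by $j$ copies of $\chi_i/\sqrt j$, we may assume that every $\chi_i\sqrt H$ is small. Then $b_i=s^{-1}(\chi_i\sqrt H)$ is smooth and has the same support as $\chi_i$. Put
$$\Phi_i=I(b_1)\cdots I(b_i)\,\Phi_0 .$$
By construction, $\Phi_L=e^H\Phi_0$.

**First integrals.** Call a 1-form $\theta$ *admissible* if $|dy(\theta^\sharp)|<\frac13\,dz(\theta^\sharp)$ on each closed box. This condition is $C^0$-open, is invariant under positive rescaling, and holds for $\theta_*$.

Let $\theta$ be admissible. The orbit of $\theta^\sharp$ through a point of $U=\{|y|<2,\ |z|<2\}$ reaches $\{z=0\}$ transversally without leaving the box. Let $t$ be the first coordinate of the point where it does so. Then $t$ is a smooth submersion on $U$, and $dt(\theta^\sharp)=0$.

**Removing one factor at a time.** We construct admissible contact forms $\theta_L=\theta_*,\theta_{L-1},\dots,\theta_0$ with
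$$\mathrm{vol}_{\theta_i}=\Omega,\qquad\operatorname{div}\Phi_i(\theta_i)=f .$$
Given $\theta_i$, put $X=\theta_i^\sharp$, and let $t$ be the first integral just constructed in the box containing $K=\operatorname{supp}b_i$. Apply Lemma 2 with
$$\kappa=w,\qquad\Phi=\Phi_{i-1},\qquad u=(1+b_i\cos\tau)^{-w},\qquad v=0,$$
so that $\beta=u\,\theta_i$.

Hypothesis (H3) is immediate. Hypothesis (H1) holds because $\Phi(\beta)$ is parallel to $X$. For (H2), write $\zeta=\zeta^\perp+\zeta_0\,\theta_i/|\theta_i|$ with $\zeta^\perp$ orthogonal to $\theta_i$. The expression in (H2) is a positive multiple of
$$|\zeta^\perp|^2+(2m-1)(1-w)\,\zeta_0^2,$$
which is positive because $w\le\frac12$.

By homogeneity,
$$\langle\Phi(\beta)\rangle=\langle u^{2m-1}\rangle\,\Phi_{i-1}(\theta_i)=I(b_i)\,\Phi_{i-1}(\theta_i)=\Phi_i(\theta_i).$$
So Lemma 2 gives $\theta_{i-1}$ with the required volume and divergence. Since $\beta$ is a positive multiple of $\theta_i$, the direction of $\theta_{i-1}$ converges uniformly to that of $\theta_i$ as $\varepsilon\to0$. In particular, $\theta_{i-1}$ is admissible for small $\varepsilon$.

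The form $\theta=\theta_0$ has all the stated properties. ∎

**Proof of Theorem A.** The condition on $f$ is necessary by the divergence theorem.

For sufficiency, let $\alpha=g(N,\cdot)$ and define $V$ by $\iota_V\mathrm{vol}_g=(d\alpha)^\ell$. This form is closed, so $\operatorname{div}V=0$. Also $\alpha(V)\,\mathrm{vol}_g=\mathrm{vol}_\alpha$, so $\alpha(V)>0$. Apply Proposition 3(a), and then Proposition 4. ∎

## 7. Proof of Theorem B

Let $\rho_s$ now denote the flow of $N$. It is *chain recurrent* if, for every $x\in M$ and $\varepsilon>0$, there are points $x=x_0,x_1,\dots,x_k=x$ with $k\ge1$, and times $T_i\ge1$, such that
$$d(\rho_{T_i}(x_i),x_{i+1})<\varepsilon\qquad(0\le i<k).$$
By subdividing orbits, we may assume that all $T_i\in[1,2]$.

**2 ⇒ 3** is trivial.

**3 ⇒ 1.** Let $\xi_j\to\xi$ be curl-free, with unit normals $N_j\to N$ and contact forms $\theta_j$ of contact volume $\mathrm{vol}_g$. By (1), the field $N_j$ preserves the volume form $|\theta_j|\,\mathrm{vol}_g$.

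By Poincaré recurrence, some orbit segment of $N_j$ of duration at least $1$ starts and ends as close to $x$ as we wish. Cut it into pieces of duration between $1$ and $2$, and replace its two endpoints by $x$.

By Gronwall's inequality, the flows of $N_j$ converge to $\rho_s$ uniformly for $s\in[0,2]$. For large $j$, the division points therefore form an $\varepsilon$-chain for $N$.

**1 ⇒ 2.** Fix $\delta\in(0,1]$, and consider the field of open convex cones
$$\mathcal C=\{c\,(N+Z):\ c>0,\ Z\in\xi,\ |Z|<\delta\}.$$

Given $x$, take an $\varepsilon$-chain through $x$. Choose paths $c_i:[0,T_i]\to M$ from $\rho_{T_i}(x_i)$ to $x_{i+1}$ that are constant near their ends and have speed $O(\varepsilon)$. The curves $s\mapsto\rho_{s-T_i}(c_i(s))$ join into a smooth closed curve through $x$, with velocity $N+O(\varepsilon)$.

For small $\varepsilon$, this velocity lies in $\mathcal C$. Since $n\ge3$, a small perturbation that keeps the curve through $x$ makes it embedded.

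As $M$ is oriented, the curve has a thin tubular neighbourhood $S^1\times D^{n-1}$, with coordinates $(s,y)$, on which $\partial_s\in\mathcal C$. Write $\mathrm{vol}_g=\varrho\,ds\wedge dy$ there, with $\varrho>0$. Let $\chi\ge0$ be compactly supported in the disc, with $\chi(0)>0$. The field
$$V_x=\chi(y)\,\varrho^{-1}\partial_s$$
is divergence-free, is nonzero at $x$, and takes values in $\mathcal C\cup\{0\}$.

By compactness and convexity, a finite sum $V$ of such fields lies in $\mathcal C$ everywhere. Proposition 3(b) gives a coclosed contact form whose kernel is isotopic to $\xi$ and makes an angle at most $C_n\delta$ with $\xi$.

Now apply Proposition 4 with $\Omega=\mathrm{vol}_g$, $m=1$ and $f=0$. We obtain a curl-free contact structure isotopic to $\xi$, at angle at most $(C_n+1)\delta$ from $\xi$. Letting $\delta\to0$ completes the proof. ∎
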